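\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Trd}{\mathrm{Trd}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title[THH of maximal orders via triangular matrices]{Topological Hochschild Homology of Maximal Orders via Triangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan and Lindenstrauss which determines the topological Hochschild homology groups of a maximal order in a simple $\Q$-algebra, as modules over the center. At each prime, an unramified extension makes the order Morita equivalent to a ring of matrices that are triangular modulo that prime. We find $\THH$ of this ring by filtering one bimodule by rows. Elementary divisors and the reduced trace then carry the answer back to the original order.
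\end{abstract}

\maketitle

\section{Introduction}

Fix a finite-dimensional simple $\Q$-algebra $B$ and a maximal order $U\subset B$. Write $C$ for the center of $B$ and $V$ for the ring of integers of $C$, so that $U$ is a $V$-algebra. For a nonzero prime $\P$ of $V$, put $\F_\P=V/\P$. The completion $B^\wedge_\P$ is a matrix ring over a division algebra $D_\P$ with center $C^\wedge_\P$. We define $e_\P$ by $[D_\P:C^\wedge_\P]=e_\P^2$; it equals $1$ for all but finitely many $\P$.

B\"okstedt's topological Hochschild homology \cite{Bo} is Hochschild homology formed over the sphere spectrum. It receives a trace map from algebraic K-theory, which is the main reason for computing it for arithmetic rings. Our purpose is to give a simpler proof of the following result of Chan and Lindenstrauss \cite{CL}.

\medskip
\noindent{\bf Theorem \ref{main}.}
\emph{As $V$-modules,
$$
\THH_j(U)\cong
\begin{cases}
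V\oplus\bigoplus_\P \F_\P^{\oplus (e_\P-1)} & j=0,\\
\THH_j(V) & j>0\text{ odd},\\
\bigoplus_\P \F_\P^{\oplus (e_\P-1)} & j>0\text{ even},\\
0 & j<0,
\end{cases}
$$
where $\P$ runs over the nonzero primes of $V$.}

\medskip
We quote two calculations for commutative rings. Both are also inputs to \cite{CL}.

\medskip
\noindent{\bf Theorem (B\"okstedt \cite{Bo}; see \cite[\S5]{HM}, \cite[\S2]{KN}).}
\emph{For a finite field $k$, the $k$-vector space $\THH_j(k)$ has dimension one if $j\geq 0$ is even, and is zero otherwise.}

\medskip
\noindent{\bf Theorem (Lindenstrauss--Madsen \cite[Theorem 1.1]{LM}).}
\emph{Let $\mathcal D$ be the different of $V$. Then $\THH_0(V)=V$ and $\THH_{2a-1}(V)\cong\mathcal D^{-1}/aV$ for $a\geq1$. All the other groups $\THH_j(V)$ vanish.}

\medskip
The proof in \cite{CL} works with the maximal order $A$ of $D_\P$. It starts from Larsen's calculation of the Hochschild homology of $A$ \cite{L}, finds $\THH_*(A/p)$, computes a differential in Brun's spectral sequence on explicit chains, and settles a further spectral sequence case by case.

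The closest later work is that of Hesselholt, Larsen and Lindenstrauss \cite{HLL} on the K-theory of local division algebras. They extend scalars from $S=V^\wedge_\P$ to the valuation ring $T$ of an unramified splitting field, show that $A\otimes_ST$ is regular, and use Galois descent to identify the localized theory $\THH(A\,|\,D_\P)$, after $p$-completion, with that of the center. To get from there to $\THH(A)$ one needs the localization sequence, which rests on d\'evissage for $\THH$, together with its boundary map.

We take from \cite{HLL} the idea of passing to $A\otimes_ST$, but we compute $\THH$ of this ring directly. It is the \emph{Iwahori order}, and the heart of the paper is the following statement.

\medskip
\noindent{\bf Theorem \ref{iwahori}.}
\emph{Let $T$ be a discrete valuation ring with residue field $k$, and let $\Gamma\subseteq M_n(T)$ consist of the matrices whose reduction to $k$ is upper triangular. There is an equivalence
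$$\THH(\Gamma)\simeq \THH(T)\vee\THH(k)^{\vee(n-1)}$$
that commutes up to homotopy with multiplication by each element of $T$.}

\medskip
This is the counterpart for $\THH$ of Keating's splitting of the K-theory of such rings \cite{Ke} (see also \cite[\S4]{Xi}). It is also what the semiorthogonal decompositions for hereditary orders on curves \cite{Ba} lead one to expect. What we add is a direct proof using a single map of bimodules, and the observation that Theorem \ref{main} follows from it.

The only tools are exactness of $\THH$ in the coefficients and the Dennis--Waldhausen trace property, recalled in Section \ref{setup}. They give Theorem \ref{iwahori} in Section \ref{triangular} and the base change from $V$ to $T$ in Section \ref{local}. In Section \ref{global} we return from $T$ to $V$. Since we compare only isomorphism types of finitely generated modules, we never have to follow a Galois action. The argument uses no spectral sequence calculation, localization theorem or d\'evissage, and it does not need the Hochschild homology of $A$. It is the same for all $p$, all $e_\P$, and all ramification of $V$.

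\section{Set-up and the Dennis--Waldhausen argument}\label{setup}

Let $R$ be a ring and $M$ an $R$-bimodule. The spectrum $\THH(R;M)$ is the realization of the cyclic bar construction $[q]\mapsto HM\wedge HR^{\wedge q}$, with derived smash products, and $\THH(R)=\THH(R;R)$. We use the following immediate consequences of this definition.
\begin{itemize}
\item The functor $\THH(R;-)$ is additive, commutes with filtered colimits, and takes short exact sequences to cofiber sequences.
\item $\THH(R;M)$ is connective, and $\THH_0(R;M)=M/[R,M]$.
\item If $R$ is finitely generated as an abelian group, so is each $\THH_j(R)$, because every $HR^{\wedge(q+1)}$ is connective with finitely generated homotopy groups.
\end{itemize}
For a central element $c\in R$, left and right multiplication by $c$ are bimodule endomorphisms $\lambda_c$ and $\rho_c$ of $M$. The maps $\lambda_c$ make $\THH_*(R;M)$ a module over the center of $R$. For $M=R$ this is the usual module structure.

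The next lemma is due to Dennis and Waldhausen; see \cite[Proposition 6.2]{BM}.

\begin{lem}\label{trace}
Let $X$ be an $(R,R')$-bimodule and $Y$ an $(R',R)$-bimodule such that $\Tor_i^{R'}(X,Y)=0=\Tor_i^R(Y,X)$ for all $i>0$. There is an equivalence, natural in $X$ and $Y$,
$$\THH(R;X\otimes_{R'}Y)\simeq\THH(R';Y\otimes_RX).$$
\end{lem}

\begin{proof}
Consider the bisimplicial spectrum
$$([q],[r])\mapsto HX\wedge (HR')^{\wedge r}\wedge HY\wedge HR^{\wedge q},$$
whose factors are arranged around a circle and whose face maps multiply neighbors. Realizing first in $r$ gives $\THH(R;HX\wedge_{HR'}HY)$. Realizing first in $q$ gives $\THH(R';HY\wedge_{HR}HX)$. The homotopy groups of the two relative smash products are the $\Tor$ groups in the statement \cite[\S IV.2]{EKMM}, so these are the Eilenberg--Mac\,Lane spectra of the ordinary tensor products.
\end{proof}

Whenever we use this lemma for algebras over a commutative ring $T$, multiplication by $t\in T$ on $Y$ induces $\lambda_t$ on both tensor products. By naturality, the equivalence then commutes with the action of $T$.

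\begin{cor}\label{formal}
{\rm(a)} $\THH(M_r(R))\simeq\THH(R)$, compatibly with the action of the center.

{\rm(b)} For central $c\in R$, the maps $\lambda_c$ and $\rho_c$ induce the same endomorphism of $\THH_*(R;M)$.
\end{cor}

\begin{proof}
For (a), apply the lemma to the bimodules of column and row vectors of length $r$. For (b), take $X=M$ and $Y=R$, which gives an automorphism $\alpha$ of $\THH_*(R;M)$. Naturality for multiplication by $c$ on $Y$ gives $\alpha\rho_c=\lambda_c\alpha$. Naturality for $\rho_c$ on $X$ gives $\alpha\rho_c=\rho_c\alpha$. Hence $\lambda_c=\rho_c$ on $\THH_*(R;M)$.
\end{proof}

We now recall the local structure of $U$ from \cite[\S11, Theorems 14.5 and 17.3]{R}. Fix a prime $\P$ over the rational prime $p$, and put $S=V^\wedge_\P$ and $n=e_\P$. There is an isomorphism of $S$-algebras $U\otimes_VS\cong M_r(A)$ for some $r$, where $A$ is the maximal order of $D_\P$. The ring $A$ contains the valuation ring $T$ of the unramified extension of $C^\wedge_\P$ of degree $n$, and
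$$A=T\oplus xT\oplus\dots\oplus x^{n-1}T,\qquad x^n=\pi,\qquad tx=x\sigma(t)\quad(t\in T).$$
Here $\pi$ is a uniformizer of $S$, hence also of $T$, and $\sigma$ generates the Galois group of $T$ over $S$. Write $k=T/\pi T=\F_\P\otimes_VT$.

Choose $\theta\in T$ whose residue generates $k$ over $\F_\P$. Then $T=S[\theta]$, and $\sigma^i(\theta)-\theta$ is a unit for $0<i<n$. The Chinese remainder theorem therefore gives an isomorphism
\begin{equation}\label{galois}
T\otimes_ST\xrightarrow{\ \cong\ }\prod_{i=0}^{n-1}T,\qquad a\otimes b\longmapsto(\sigma^i(a)b)_i.
\end{equation}

Let $\Gamma\subseteq M_n(T)$ be the ring of matrices with all entries below the diagonal in $\pi T$, and let $E_{ab}$ denote the matrix units. The following description is classical; compare \cite[\S1]{HLL}.

\begin{lem}\label{structure}
There are isomorphisms of $T$-algebras $A\otimes_ST\cong\Gamma$ and $U\otimes_VT\cong M_r(\Gamma)$.
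\end{lem}

\begin{proof}
Regard $A$ as a right $T$-module with ordered basis $x^{n-1},\dots,x,1$, and let $a\otimes b\in A\otimes_ST$ act by $y\mapsto ayb$. This defines a $T$-algebra map $A\otimes_ST\to M_n(T)$. By \eqref{galois}, the image of $T\otimes_ST$ is the ring $\Delta$ of all diagonal matrices. The element $x\otimes1$ maps to
$$\xi=E_{12}+E_{23}+\dots+E_{n-1,n}+\pi E_{n1}.$$
For $0\leq j<n$, the nonzero entries of $\xi^j$ are $1$ in the positions $(a,a+j)$ and $\pi$ in the positions $(a,a+j-n)$. So the image of $A\otimes_ST$ is $\sum_{j=0}^{n-1}\xi^j\Delta=\Gamma$. A surjection between free $T$-modules of rank $n^2$ is bijective. The second isomorphism follows from the first.
\end{proof}

\section{The calculation of $\THH(\Gamma)$ for $\Gamma$ the Iwahori order}\label{triangular}

\begin{thm}\label{iwahori}
Let $T$ be a discrete valuation ring with residue field $k$, and let $\Gamma\subseteq M_n(T)$ consist of the matrices whose reduction to $k$ is upper triangular. There is an equivalence
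$$\THH(\Gamma)\simeq \THH(T)\vee\THH(k)^{\vee(n-1)}$$
that commutes up to homotopy with multiplication by each element of $T$.
\end{thm}

\begin{proof}
Let $\pi$ be a uniformizer, and let a bar denote reduction modulo $\pi$. Write $k_i$ for the field $k$ with $\Gamma$ acting on both sides through the ring homomorphism $\gamma\mapsto\bar\gamma_{ii}$. We will show that the bimodule map
$$\varphi:\Gamma\longrightarrow M_n(T)\oplus k_2\oplus\dots\oplus k_n,\qquad \gamma\longmapsto(\gamma,\bar\gamma_{22},\dots,\bar\gamma_{nn})$$
induces the required equivalence on $\THH(\Gamma;-)$.

\smallskip
\noindent\emph{The target.}
We have $M_n(T)=X\otimes_TY$, where $X$ and $Y$ are the column and row vectors. The left $\Gamma$-module $X\cong\Gamma E_{nn}$ is projective, and $Y\otimes_\Gamma X\cong YE_{nn}\cong T$. So Lemma \ref{trace} gives
$$\THH(\Gamma;M_n(T))\simeq\THH(T).$$

Now let $2\leq i\leq n$. The $i$th column of a matrix in $\Gamma$ has its first $i$ entries in $T$ and the others in $\pi T$. Hence the left module $k_i$ has the projective resolution
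$$0\longrightarrow\Gamma E_{i-1,i-1}\xrightarrow{\ \cdot E_{i-1,i}\ }\Gamma E_{ii}\longrightarrow k_i\longrightarrow0.$$
For any $(k,\Gamma)$-bimodule $Z$, the groups $\Tor^\Gamma_*(Z,k_i)$ are thus the homology of the two-term complex
\begin{equation}\label{twoterm}
ZE_{i-1,i-1}\xrightarrow{\ \cdot E_{i-1,i}\ }ZE_{ii}.
\end{equation}
If this map is injective, Lemma \ref{trace} applies and gives
\begin{equation}\label{swap}
\THH(\Gamma;k_i\otimes_kZ)\simeq\THH(k;Z\otimes_\Gamma k_i).
\end{equation}
For $Z=k_i$ the map \eqref{twoterm} is $0\to k$, and both tensor products in \eqref{swap} are $k$. Therefore
$$\THH(\Gamma;k_i)\simeq\THH(k).$$

\smallskip
\noindent\emph{The cokernel.}
Since $\varphi$ is injective, it remains to show that $\THH(\Gamma;\operatorname{coker}\varphi)$ is contractible. For $1\leq i\leq n$ put
$$N_i=\{m\in M_n(T):\ \bar m_{ab}=0\text{ whenever }a>i\text{ and }b\leq a\}.$$
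Then $N_1\subseteq\dots\subseteq N_n=M_n(T)$. The map $\Gamma\to k_2\oplus\dots\oplus k_n$ is surjective with kernel $N_1$, so $\operatorname{coker}\varphi\cong N_n/N_1$.

For $\gamma\in\Gamma$ and $m\in M_n(T)$ we have
$$(\overline{\gamma m})_{ab}=\sum_{c\geq a}\bar\gamma_{ac}\bar m_{cb},\qquad
(\overline{m\gamma})_{ab}=\sum_{c\leq b}\bar m_{ac}\bar\gamma_{cb}.$$
These formulas show that each $N_i$ is a sub-bimodule. They also show that, for $i\geq2$, the map $m\mapsto(\bar m_{i1},\dots,\bar m_{ii})$ induces a bimodule isomorphism
$$N_i/N_{i-1}\cong k_i\otimes_kZ_i,$$
where $Z_i$ is the space $k^i$ of row vectors, on which $\gamma$ acts from the right through the upper left $i\times i$ block of $\bar\gamma$.

For $Z=Z_i$, the map \eqref{twoterm} takes the $(i-1)$st coordinate line isomorphically onto the $i$th. So $Z_i\otimes_\Gamma k_i=0$, and \eqref{swap} shows that $\THH(\Gamma;N_i/N_{i-1})$ is contractible. By exactness, so is $\THH(\Gamma;N_n/N_1)$.

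The map $\varphi$ is $T$-linear, and the equivalences from Lemma \ref{trace} commute with the action of $T$. This completes the proof.
\end{proof}

\section{The calculation of $\THH_*(U)\otimes_VT$}\label{local}

We keep the notation $\P,p,n,S,T,k,\theta$ of Section \ref{setup}. The next proposition combines two familiar properties of $\THH$, invariance under completion \cite[Addendum 6.2]{HM} and \'etale base change \cite{WG,GH}. The form we need follows quickly from Lemma \ref{trace}.

\begin{prop}\label{basechange}
Let $\Lambda$ be a $V$-algebra that is finitely generated and projective as a $V$-module, and put $\Lambda_T=\Lambda\otimes_VT$. There is an isomorphism of $T$-modules
$$\THH_*(\Lambda)\otimes_VT\cong\pi_*\bigl(\THH(\Lambda_T)^\wedge_p\bigr).$$
\end{prop}

\begin{proof}
For a $V$-module $W$ there is a natural map
$$\THH_*(\Lambda)\otimes_VW\longrightarrow\THH_*(\Lambda;\Lambda\otimes_VW).$$
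It is bijective when $W$ is finitely generated and free. It is therefore bijective when $W$ is flat, since a flat module is a filtered colimit of such modules. Taking $W=T$, we find that $\THH(\Lambda;\Lambda_T)$ has homotopy groups $\THH_*(\Lambda)\otimes_VT$. These are finitely generated $\Z_p$-modules in each degree, so this spectrum is $p$-complete.

As $\Lambda_T$ is flat over $\Lambda$, Lemma \ref{trace} with $R=\Lambda$ and $R'=X=Y=\Lambda_T$ gives
$$\THH(\Lambda;\Lambda_T)\simeq\THH(\Lambda_T;\Lambda_T\otimes_\Lambda\Lambda_T).$$
The multiplication map $\Lambda_T\otimes_\Lambda\Lambda_T\to\Lambda_T$ is a surjection of bimodules. Its kernel is the torsion-free group $K=\Lambda\otimes_VJ$, where $J=\ker(T\otimes_VT\to T)$. It now suffices to prove that $\THH_*(\Lambda_T;K/pK)=0$. Indeed, $p$ then acts invertibly on $\THH(\Lambda_T;K)$, so multiplication induces an equivalence
$$\THH(\Lambda_T;\Lambda_T\otimes_\Lambda\Lambda_T)^\wedge_p\simeq\THH(\Lambda_T)^\wedge_p.$$

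Since $V\to S/pS$ is surjective, $(T\otimes_VT)/p=(T\otimes_ST)/p$. By \eqref{galois}, $J/pJ$ is the product of the factors $T/pT$ indexed by $0<i<n$. The element $\theta\otimes1-1\otimes\theta$ acts on the $i$th factor as the unit $\sigma^i(\theta)-\theta$. Hence $\lambda_\theta-\rho_\theta$ is an automorphism of the $\Lambda_T$-bimodule $K/pK$. By Corollary \ref{formal}(b), this automorphism induces zero on $\THH_*(\Lambda_T;K/pK)$, so these groups vanish.
\end{proof}

\begin{thm}\label{localthm}
For every $j$ there is an isomorphism of $T$-modules
$$\THH_j(U)\otimes_VT\cong\bigl(\THH_j(V)\otimes_VT\bigr)\oplus\THH_j(k)^{\oplus(n-1)}.$$
\end{thm}

\begin{proof}
Lemma \ref{structure}, Corollary \ref{formal}(a) and Theorem \ref{iwahori} give
$$\THH(U\otimes_VT)\simeq\THH(\Gamma)\simeq\THH(T)\vee\THH(k)^{\vee(n-1)},$$
compatibly with the action of $T$. Complete at $p$, and apply Proposition \ref{basechange} with $\Lambda=U$ on the left and $\Lambda=V$ on the right. The spectrum $\THH(k)$ is already $p$-complete, because $p$ annihilates its homotopy groups.
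\end{proof}

\section{From the local calculations to the global theorem}\label{global}

We now let $\P$ vary, and write $T_\P$ for the ring called $T$ above. The spectrum $\THH(U)$ is connective, so we may assume $j\geq0$. Put
$$
G_j=\begin{cases}
\THH_j(V)\oplus\bigoplus_\P\F_\P^{\oplus(e_\P-1)} & j\text{ even},\\
\THH_j(V) & j\text{ odd}.
\end{cases}
$$
The module $\F_{\P'}\otimes_VT_\P$ is the residue field of $T_\P$ if $\P'=\P$, and is zero otherwise. So Theorem \ref{localthm} and B\"okstedt's theorem give
\begin{equation}\label{same}
\THH_j(U)\otimes_VT_\P\cong G_j\otimes_VT_\P\qquad\text{for every }\P.
\end{equation}

Both $\THH_j(U)$ and $G_j$ are finitely generated over the Dedekind domain $V$. Such a module is the direct sum of a projective module and cyclic modules $V/\P^a$. Since $\P T_\P$ is the maximal ideal of $T_\P$, tensoring with $T_\P$ turns $V/\P^a$ into a cyclic module of the same length $a$. It also preserves the rank and kills the torsion at the other primes. Thus \eqref{same} shows that $\THH_j(U)$ and $G_j$ have the same rank and isomorphic torsion submodules.

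For $j>0$, the module $G_j$ is torsion by the Lindenstrauss--Madsen theorem. Hence $\THH_j(U)\cong G_j$.

For $j=0$ the rank is one, and we must check that the projective summand is free. As in \cite[\S2]{CL}, we use the reduced trace $\Trd:B\to C$. This map is $C$-linear and kills commutators, and over any splitting field it becomes the matrix trace. By Lemma \ref{structure}, $\Trd(U)\,T_\P$ is the set of traces of matrices in $M_r(\Gamma)\subseteq M_{rn}(T_\P)$, which is exactly $T_\P$. As this holds for every $\P$, the fractional ideal $\Trd(U)$ equals $V$. We obtain a $V$-linear surjection
$$\Trd:\THH_0(U)=U/[U,U]\longrightarrow V.$$
It splits, and its kernel has rank zero and is therefore the torsion submodule. Hence $\THH_0(U)\cong G_0$.

Finally, $\THH_0(V)=V$ and $\THH_j(V)=0$ for even $j>0$. We have proved:

\begin{thm}\label{main}
Let $U$ be a maximal order in a finite-dimensional simple $\Q$-algebra $B$, and let $V$ be the ring of integers of the center of $B$. For each nonzero prime $\P$ of $V$, let $\F_\P=V/\P$, and let $e_\P$ be the degree of the division algebra over which $B^\wedge_\P$ is a matrix ring. Then, as $V$-modules,
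$$
\THH_j(U)\cong
\begin{cases}
V\oplus\bigoplus_\P \F_\P^{\oplus (e_\P-1)} & j=0,\\
\THH_j(V) & j>0\text{ odd},\\
\bigoplus_\P \F_\P^{\oplus (e_\P-1)} & j>0\text{ even},\\
0 & j<0.
\end{cases}
$$
\end{thm}

\begin{rem}
It is noted in \cite{CL} that the even groups above are abstractly isomorphic to the even Hochschild homology groups of $U$ found by Larsen \cite{L}. The present proof explains this. Sections \ref{setup}--\ref{local} apply equally to Hochschild homology formed with derived tensor products over $\Z$. In that theory too, a finite field has homology of dimension one in each nonnegative even degree, and none in odd degrees.
\end{rem}

\end{document}
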